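\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tmix}{T_{\mathrm{mix}}}
\newcommand{\Trel}{T_{\mathrm{rel}}}
\newcommand{\tv}{\mathrm{TV}}
\newcommand{\D}{\mathcal D}
\newcommand{\Lg}{\mathcal L}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}

\title{Sharp mixing bounds and failure of cutoff\\ for biased adjacent transposition chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The biased adjacent transposition chain on $S_n$ repeatedly selects two neighboring particles $i,j$ and puts $i$ first with probability $p_{ij}$. Suppose that $p_{ij}/p_{ji}\ge1+\eps$ whenever $i<j$. For fixed $\eps$, Gheissari, Lee and Vigoda proved that the chain mixes in $\Theta(n^2)$ steps and has pre-cutoff. They left the worst-case dependence on $\eps$ between $e^{\Omega(1/\eps)}$ and $e^{\tilde O(1/\eps^2)}$. We show that for all $n$ and all $\eps\le1$ the mixing time is at most $(4/\eps+3)n^2+e^{O(1/\eps)}n$, and that both terms are needed. In particular, polynomial mixing is guaranteed exactly when $\eps=\Omega(1/\log n)$. For fixed $\eps$, we prove that the spectral gap is $\Theta(1/n)$ without any monotonicity assumption, and we find the smallest and largest possible mixing times up to $o(n^{4/3})$. We also show that pre-cutoff cannot be strengthened to cutoff. The main step is a Poincar\'e inequality obtained by cutting the set of labels, rather than the set of positions.
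\end{abstract}

\section{Introduction}

This paper concerns a noisy sorting process in which each pair of items has its own probability of being put in the correct order. It is a standard model for self-organizing lists, and it contains the asymmetric exclusion process as a special case.

Let $n\ge2$. We regard $\sigma\in S_n$ as the word $\sigma(1)\cdots\sigma(n)$, where $\sigma(x)$ is the label of the particle at position $x$. Fix $\vec p=(p_{ij})_{i\ne j}$ with $p_{ij}=1-p_{ji}\in[0,1]$. An \emph{update} at the edge $x\in[n-1]$ takes the labels $i,j$ at positions $x,x+1$ and arranges them as $ij$ with probability $p_{ij}$, and as $ji$ otherwise. One step of the \emph{adjacent transposition chain} is an update at a uniformly random edge. Its transition matrix is denoted by $P$.

For $\eps\ge0$, we call $\vec p$ \emph{$\eps$-biased} if
\[
\theta_{ij}:=\frac{p_{ji}}{p_{ij}}\le\theta:=\frac1{1+\eps}\qquad\text{for all }i<j .
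\]
The identity can then be reached from every state, and the unique stationary distribution is the reversible measure
\begin{equation}\label{eq:mu}
\mu(\sigma)\propto w(\sigma):=\prod_{i<j:\ j\text{ precedes }i\text{ in }\sigma}\theta_{ij}.
\end{equation}
Put $d(t)=\max_\sigma\|P^t(\sigma,\cdot)-\mu\|_\tv$, $\Tmix(\delta)=\min\{t:d(t)\le\delta\}$ and $\Tmix=\Tmix(1/4)$. The relaxation time $\Trel$ is the reciprocal of the gap between the two largest eigenvalues of $P$. (The eigenvalues are real, by reversibility if all $\theta_{ij}>0$ and by continuity otherwise.) A sequence of chains has \emph{cutoff} if $\Tmix(\delta)/\Tmix(1-\delta)\to1$ for every $\delta\in(0,1/2)$. It has \emph{pre-cutoff} if the $\limsup$ of this ratio is bounded uniformly in $\delta$.

The homogeneous chains, with $p_{ij}=q$ for all $i<j$, are well understood. At $q=1/2$, mixing takes order $n^3\log n$ steps \cite{Wil} and there is cutoff \cite{Lac}. For $q>1/2$, Benjamini, Berger, Hoffman and Mossel \cite{BBHM} found the order $n^2$, Labb\'e and Lacoin \cite{LL} proved cutoff, and Zhang \cite{Zha} identified the cutoff profile. The case $q=1$ is treated in \cite{AHR,BGR}.

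For inhomogeneous $\vec p$, Fill \cite{Fill} conjectured rapid convergence when $\vec p$ is $0$-biased and \emph{monotone}, meaning that for $i<j$ the value $p_{ij}$ is nonincreasing in $i$ and nondecreasing in $j$. Bhakta, Miracle, Randall and Streib \cite{BMRS} showed that $0$-bias alone permits exponentially slow mixing. Polynomial bounds for various structured families appear in \cite{BMRS,HW,MS,MSS}.

The closest work to ours is that of Gheissari, Lee and Vigoda \cite{GLV}, who assume only $\eps$-bias. Their main theorem states that, for fixed $\eps>0$ and $\delta$,
\begin{equation}\label{eq:GLV}
(1-o(1))n^2\le\Tmix(\delta)\le C(\eps)n^2+\tilde O_\eps(n\log(1/\delta)),
\end{equation}
which gives pre-cutoff and $\Trel=O_\eps(n^2)$. When $n$ and $\eps$ are both arbitrary, their upper bound is $e^{\tilde O(1/\eps^2)}\mathrm{poly}(n)$. They note a lower bound of $e^{\Omega(1/\eps)}$ and pose the problem of closing the gap. Our main result closes it, and also determines the order of the relaxation time.

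\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that the following hold for all $n\ge2$ and $0<\eps\le1$.
\begin{enumerate}
\item[(a)] For every $\eps$-biased $\vec p$ and every $\delta\in(0,1)$,
\begin{align*}
\Tmix&\le\Big(\frac4\eps+3\Big)n^2+e^{C/\eps}n,\\
\Tmix(\delta)&\le\Big(\frac4\eps+3\Big)n^2+e^{C/\eps}n(\log n)^5\log\frac2\delta .
\end{align*}
\item[(b)] For every $\eps$-biased $\vec p$, we have $n-1\le\Trel\le e^{C/\eps}n$.
\item[(c)] If $n\ge1/\eps$, some $\eps$-biased $\vec p$ has $\min\{\Tmix,\Trel\}\ge c\,e^{c/\eps}n$.
\end{enumerate}
Consequently, the $\eps_n$-biased chains on $S_n$ all mix in polynomial time if and only if $\eps_n=\Omega(1/\log n)$.
\end{theorem}

The upper bounds also cover $\eps>1$, since such vectors are $1$-biased. For fixed bias, we can replace both sides of \eqref{eq:GLV} by bounds that are optimal to second order. Let $F_{\mathrm{GOE}}$ be the GOE Tracy--Widom distribution function.

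\begin{theorem}\label{thm:sharp}
Fix $\frac12<q\le q'\le1$ and $\delta\in(0,1)$, and set
$t_n=2n^2+2^{1/3}F_{\mathrm{GOE}}^{-1}(1-\delta)\,n^{4/3}$.
Uniformly over all $\vec p$ with $q\le p_{ij}\le q'$ for $i<j$,
\[
\frac{t_n}{2q'-1}-o(n^{4/3})\le\Tmix(\delta)\le\frac{t_n}{2q-1}+o(n^{4/3}).
\]
\end{theorem}

The case $q=q'$ shows that both bounds are attained. For $\eps$-biased chains, the extreme limiting values of $\Tmix/n^2$ are therefore $2$ and $4/\eps+2$. So the coefficient of $n^2$ in Theorem~\ref{thm:main} is within $1$ of the best possible. It is remarked in \cite{GLV} that homogeneous chains attain the two sides of \eqref{eq:GLV}; on the lower side, the correct constant is $2$ rather than $1$. The Tracy--Widom term comes from \cite{Zha}. Our contribution to Theorem~\ref{thm:sharp} is the comparison with homogeneous chains.

The ratio $\Tmix/n^2$ need not converge along a sequence of $\eps$-biased chains, as observed in \cite{GLV}. This leaves open whether every such sequence has cutoff around its own mixing time. The answer is no.

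\begin{theorem}\label{thm:nocutoff}
There exist $\eps>0$, $\delta_0\in(0,1/4)$ and $\eps$-biased vectors $\vec p^{\,(n)}$ such that
\[
\liminf_{n\to\infty}\frac{\Tmix(\delta_0)}{\Tmix(1/4)}\ge\frac{11}{10}.
\]
In particular, no subsequence has cutoff.
\end{theorem}

\begin{remark}
We do not determine the constant in the exponent of $e^{\Theta(1/\eps)}$. The vectors in Theorem~\ref{thm:nocutoff} are not monotone, and some of their entries tend to $1$. We do not know whether excluding either feature forces cutoff.
\end{remark}

\subsection{Relation to the resolution of Fill's conjecture}

Greaves and Zhu \cite{GZ} proved Fill's spectral gap conjecture; see also Jain and Mizgerd \cite{JM} for the equality cases. The general estimate of \cite{GZ} is
\[
\frac1{\Trel}\ge\frac{1-2m_{\vec p}\cos(\pi/n)}{n-1},\qquad
m_{\vec p}=\max_{i<j<k}\sqrt{p_{ij}p_{jk}p_{ki}+p_{kj}p_{ji}p_{ik}} .
\]
Monotone $0$-biased vectors have $m_{\vec p}\le1/2$. However, a single triple with $p_{ij}=p_{jk}=1$ and $p_{ik}=2/3$ makes the estimate vacuous for large $n$. Theorem~\ref{thm:main}(b) gives a gap of order $1/n$ with no condition on $m_{\vec p}$. For monotone vectors with vanishing bias, the bound of \cite{GZ} remains the stronger one.

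\section{Proof overview}

As in \cite{GLV}, the upper bound consists of a burn-in period followed by a log-Sobolev estimate for a truncated chain. The ingredients are different. The spatial mixing argument of \cite{GLV} waits for a position at which the permutation splits in two, and such positions may be $e^{\Theta(1/\eps)}$ apart. We instead force a split between small and large labels, and bound what this costs. There are three stages:
\begin{enumerate}
\item a Poincar\'e inequality whose constant is bounded in $n$;
\item a burn-in estimate from an explicit Lyapunov function;
\item mixing in nearly linear time after the burn-in.
\end{enumerate}

\subsection{A Poincar\'e inequality from cuts in the labels}

Let $E_x$ be the kernel of the update at $x$. In $L^2(\mu)$ it is the conditional expectation given the labels outside positions $x,x+1$. Write $\Var_x$ and $\Ent_x$ for the corresponding conditional variance and entropy, where $\Ent f=\mu[f\log f]-\mu[f]\log\mu[f]$. Set
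\[
H=\sum_{x=1}^{n-1}(I-E_x)=(n-1)(I-P),\qquad
\D(f)=\langle f,Hf\rangle_\mu=\sum_x\mu[\Var_xf].
\]
The cost of a split is measured by the largest Gaussian binomial coefficient,
\begin{equation}\label{eq:Z}
Z=Z(n,\eps)=\max_{0\le k\le n}\ \sum_{\pi\subseteq k\times(n-k)}\theta^{|\pi|},
\end{equation}
where $\pi$ runs over the integer partitions fitting in a $k\times(n-k)$ box. We will see that $\log Z$ has order $\min\{n,1/\eps\}$.

\begin{proposition}\label{prop:gap}
Let $\eps\ge0$ and $K=4\lceil128Z^4\rceil^4$. Every $\eps$-biased $\vec p$ satisfies $\Var f\le K\D(f)$ for all $f$, and $\Trel\le K(n-1)$.
\end{proposition}

Section~\ref{sec:gap} contains the proof, together with an example in which $\Trel\ge Z(n-1)/6$.

\subsection{Burn-in}

Call $\sigma$ \emph{$R$-banded} if every inverted pair of labels $i<j$ has $j-i\le R$. The next lemma is proved in Section~\ref{sec:burn}.

\begin{lemma}\label{lem:V}
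Let $0<\eps\le1$, and put $r=1+\eps$, $v=\eps/(2+\eps)$ and $\lambda=1-\sqrt{1-v^2}$. There is a function $V:S_n\to[0,nr^{n/2}]$, depending only on $n$ and $\eps$, such that:
\begin{enumerate}
\item[(i)] for every $\eps$-biased $\vec p$, we have $P^tV\le e^{-\lambda t/n}V+1$ for all $t$, and $\mu[V]\le1$;
\item[(ii)] if $R\ge1$ is an integer and $\sigma$ is not $R$-banded, then $V(\sigma)\ge\eps^2r^{R/4}/(6n)$.
\end{enumerate}
\end{lemma}

We will use the elementary bounds $\eps/3\le v\le1/3$ and $v^2/2\le\lambda\le v^2$.

\subsection{Mixing after the burn-in}

Once $V$ is small, the chain can be coupled with one that forbids long inversions. For the latter chain, Proposition~\ref{prop:gap} yields a log-Sobolev inequality. This leads to the following estimate.

\begin{proposition}\label{prop:local}
There is an absolute constant $b$ such that, with $s=\lceil e^{b/\eps}n(\log 2n)^5\rceil$, every $\eps$-biased chain with $0<\eps\le1$ satisfies
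\[
\|P^s(\sigma,\cdot)-\mu\|_\tv\le\frac{1+V(\sigma)}{10n}
\qquad\text{and}\qquad P^sV(\sigma)\le\frac{V(\sigma)}{10}+1
\]
for all $\sigma\in S_n$.
\end{proposition}

In Section~\ref{sec:boost} we prove this and deduce Theorems~\ref{thm:main} and~\ref{thm:sharp}. Section~\ref{sec:nocutoff}, which can be read independently, proves Theorem~\ref{thm:nocutoff}.

\section{The spectral gap}\label{sec:gap}

\subsection{Cutting the set of labels}

The formula for $w$ in \eqref{eq:mu} makes sense for any word with distinct letters. For $S\subseteq[n]$, let $W_S$ be the sum of $w$ over all orderings of $S$, with $W_\emptyset=1$.

We will repeatedly use the self-reducibility noted in \cite{GLV}. Rearranging the labels within an interval of positions affects only the inversions among those labels. Hence, given the configuration outside the interval, the measure and the updates inside it are those of a smaller $\eps$-biased chain, after an increasing relabeling. Since $Z(n,\eps)$ is nondecreasing in $n$, upper bounds in terms of $Z$ apply to these smaller chains too.

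\begin{lemma}\label{lem:Z}
We have $Z\ge\sum_{j=0}^{n-1}\theta^j$. If $0\le\eps\le1$ and $m=\min\{n,1/\eps\}$, then $m/25\le\log Z\le3m$.
\end{lemma}

\begin{proof}
The first claim is the case $k=1$ of \eqref{eq:Z}. A box contains $\binom nk\le2^n$ partitions. For $\eps>0$, summing over all partitions gives
\[
\log Z\le-\sum_{i\ge1}\log(1-\theta^i)\le-\int_0^\infty\log(1-\theta^x)\,dx=\frac{\pi^2}{6\log(1+\eps)}\le\frac3\eps .
\]
For the lower bound, take $j=\lfloor\min\{n/2,1/\eps\}\rfloor\ge m/4$. The partitions in a $j\times j$ box have average size $j^2/2$. By Jensen's inequality,
$Z\ge\binom{2j}j\theta^{j^2/2}\ge2^je^{-j/2}\ge e^{m/25}$.
\end{proof}

Let $\sigma^{\le k}$ and $\sigma^{>k}$ be the subwords of $\sigma$ formed by the labels in $[k]$ and in $[k+1,n]$. Juxtaposition denotes concatenation of words.

\begin{lemma}\label{lem:cut}
For $0\le k\le n$,
\begin{equation}\label{eq:W}
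W_{[k]}W_{[k+1,n]}\le W_{[n]}\le Z\,W_{[k]}W_{[k+1,n]} .
\end{equation}
If $\sigma,\tau$ are independent samples from $\mu$, then $\Prob(\tau^{\le k}\sigma^{>k}=\xi)\le Z^2\mu(\xi)$ for every $\xi\in S_n$.
\end{lemma}

\begin{proof}
Fix orderings $\alpha$ of $[k]$ and $\beta$ of $[k+1,n]$. Their interleavings correspond to the partitions $\pi\subseteq k\times(n-k)$, where $|\pi|$ is the number of inversions between a letter of $\alpha$ and a letter of $\beta$. Each such inversion contributes a factor at most $\theta$, and $\alpha\beta$ has none. So the interleavings have total weight between $w(\alpha)w(\beta)$ and $Zw(\alpha)w(\beta)$.

Summing over both $\alpha$ and $\beta$ proves \eqref{eq:W}. Summing over one of them at a time gives
\[
\mu(\tau^{\le k}=\alpha)\,\mu(\sigma^{>k}=\beta)
\le\frac{Zw(\alpha)W_{[k+1,n]}}{W_{[n]}}\cdot\frac{Zw(\beta)W_{[k]}}{W_{[n]}}
\le Z^2\frac{w(\alpha\beta)}{W_{[n]}} .\qedhere
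\]
\end{proof}

\subsection{A polynomial bound}

We now join two samples by a path that moves one label at a time. This is a version of the cut-width argument of Berger, Kenyon, Mossel and Peres \cite{BKMP}, with $\log Z$ in the role of the cut-width.

\begin{lemma}\label{lem:paths}
If $0<\theta_{ij}\le\theta$ for all $i<j$, then $\Var f\le16Z^4n\,\D(f)$ for all $f$.
\end{lemma}

\begin{proof}
A \emph{transition} is an unordered pair $\{\xi,\xi'\}$ of permutations that differ by an adjacent swap. Define its energy to be $\min\{\mu(\xi),\mu(\xi')\}(f(\xi)-f(\xi'))^2$. Its contribution to $\D(f)$ is
$\frac{\mu(\xi)\mu(\xi')}{\mu(\xi)+\mu(\xi')}(f(\xi)-f(\xi'))^2$,
so the total energy of all transitions is at most $2\D(f)$.

For independent $\sigma,\tau\sim\mu$, put
\[
\xi_k=\tau^{\le k}\sigma^{>k},\qquad \zeta_k=\tau^{\le k-1}\,k\,\sigma^{>k}.
\]
Then $\xi_0=\sigma$ and $\xi_n=\tau$. By Cauchy--Schwarz,
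\begin{equation}\label{eq:tel}
2\Var f\le2n\sum_{k=1}^n\Big(\E\big(f(\xi_{k-1})-f(\zeta_k)\big)^2+\E\big(f(\xi_k)-f(\zeta_k)\big)^2\Big).
\end{equation}

Consider the first expectation. Given a possible value $\zeta$ of $\zeta_k$ and $0\le j\le n-k$, let $\zeta^j$ be obtained from $\zeta$ by moving the label $k$ to the right by $j$ places. Each value of $\xi_{k-1}$ equals $\zeta^j$ for a unique pair $(\zeta,j)$, and then $\zeta_k=\zeta$. By Lemma~\ref{lem:cut}, the expectation is at most
\[
Z^2\sum_\zeta\sum_j\mu(\zeta^j)\big(f(\zeta^j)-f(\zeta)\big)^2 .
\]
Each move to the right creates an inversion, so $\mu(\zeta^j)\le\theta^{j-i}\mu(\zeta^i)$ for $i\le j$. Therefore
\[
\sqrt{\mu(\zeta^j)}\,|f(\zeta^j)-f(\zeta)|\le\sum_{i=1}^j\theta^{(j-i)/2}\sqrt{\mu(\zeta^i)}\,|f(\zeta^i)-f(\zeta^{i-1})| .
\]
Lemma~\ref{lem:Z} gives $\sum_{j<n}\theta^{j/2}\le2Z$. Young's convolution inequality then yields
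\[
\sum_j\mu(\zeta^j)\big(f(\zeta^j)-f(\zeta)\big)^2\le4Z^2\sum_{i\ge1}\mu(\zeta^i)\big(f(\zeta^i)-f(\zeta^{i-1})\big)^2 .
\]
The $i$th summand on the right is the energy of $\{\zeta^{i-1},\zeta^i\}$. This transition determines $k$, which is the smaller of the two swapped labels. It then determines $\zeta$ and $i$. So no transition is counted twice, and the first expectations in \eqref{eq:tel} sum to at most $8Z^4\D(f)$.

For the second expectation, $\xi_k$ is obtained from $\zeta_k$ by moving $k$ to the left. Each move again creates an inversion, and $k$ is now the larger of the swapped labels. The same bound follows. Thus $2\Var f\le32Z^4n\,\D(f)$.
\end{proof}

\subsection{Removing the factor of $n$}

By self-reducibility, Lemma~\ref{lem:paths} gives a gap of order $1/m$ on every interval of length $m$. For a sum of nearest-neighbor projections, local gaps much larger than $m^{-3/2}$ force a gap that is uniform in the size of the system. This is the finite-size criterion of Lemm and Mozgunov \cite{LM}, which builds on \cite{Kna,GM}. It is stated there for quantum spin chains, so we prove the form we need. The projections $E_x$ and the squaring of their sum also underlie the argument of \cite{GZ}.

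\begin{proof}[Proof of Proposition~\ref{prop:gap}]
By continuity, we may assume that all $\theta_{ij}>0$. Let $Q_x=I-E_x$ for $x\in[n-1]$, and $Q_x=0$ for all other integers $x$. These are orthogonal projections in $L^2(\mu)$. When $|x-x'|\ge2$ they commute, so $Q_xQ_{x'}\succeq0$.

Put $\kappa=16Z^4$, $a=\lceil8\kappa\rceil$ and $m=a^2$. Define
\[
c_j=(a+m-|j|)\one\{|j|\le m\},\qquad G_y=\sum_jc_jQ_{y+j}\quad(y\in\mathbb Z).
\]
The operator $H_y=\sum_{|j|\le m}Q_{y+j}$ is block diagonal, with one block for each configuration on the positions it does not touch. Each block is the operator $H$ of an $\eps$-biased chain on at most $\min\{n,2m+2\}$ labels. By Lemma~\ref{lem:paths}, the nonzero eigenvalues of $H_y$ are at least $1/(\kappa(2m+2))$.

We have $G_y\succeq aH_y$, and the two operators have the same kernel. Hence $G_y^2\succeq\frac a{\kappa(2m+2)}G_y$. Summing over $y$ and using $\sum_jc_j\ge m(m+1)$, we get
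\begin{equation}\label{eq:knabe1}
\sum_yG_y^2\succeq\frac{am}{2\kappa}H\succeq4a^2H .
\end{equation}

For a bound in the other direction, let $\Gamma(i)=\sum_jc_jc_{j+i}$. The sequence $(c_j)$ is a sum of indicators of intervals centered at $0$. So $\Gamma$ is even, and nonincreasing on $i\ge0$. Moreover,
\[
\Gamma(0)-\Gamma(1)=\tfrac12\sum_j(c_{j+1}-c_j)^2=a^2+m=2a^2,\qquad\Gamma(1)\le(2m)^3=8a^6 .
\]
Raising the coefficients of the terms with $|x-x'|\ge2$ to $\Gamma(1)$ gives
\begin{equation}\label{eq:knabe2}
\sum_yG_y^2=\sum_{x,x'}\Gamma(x-x')Q_xQ_{x'}\preceq\Gamma(1)H^2+2a^2H .
\end{equation}
By \eqref{eq:knabe1} and \eqref{eq:knabe2}, $H^2\succeq H/(4a^4)$. Every nonzero eigenvalue of $H$ is therefore at least $1/K$. Since the chain is irreducible, the kernel of $H$ consists of the constants.
\end{proof}

\subsection{A matching bottleneck}

The lower bound $e^{\Omega(1/\eps)}$ in \cite{GLV} is based on the two-class example of \cite{BMRS}. The following two-class example gives the quantity $Z$ itself.

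\begin{lemma}\label{lem:lower}
For $0\le\eps\le1$, there is an $\eps$-biased $\vec p$ with $\Trel\ge Z(n-1)/6$ and $\Tmix\ge Z(n-1)/24$.
\end{lemma}

\begin{proof}
Note that $Z\ge1+\theta\ge3/2$. Let $k$ attain the maximum in \eqref{eq:Z}, and let $z=\min\{1,1/(Z-1)\}\le2/Z$. Set $\theta_{ij}=0$ if $i<j\le k$ or $k<i<j$. Set $\theta_{ij}=\theta$ if $i\le k<j$, with the single exception $\theta_{k,k+1}=z\theta$.

The support of $\mu$ consists of the interleavings of $1\cdots k$ and $(k+1)\cdots n$. All of them except the identity invert the pair $k,k+1$. Their total weight is thus $z(Z-1)\ge1/2$, so $\mu(\sigma\ne\mathrm{id})\ge1/3$. The chain leaves the identity with probability at most $2/(Z(n-1))$ per step.

Using $\one_{\{\mathrm{id}\}}$ as a test function gives the bound on $\Trel$. Starting from the identity gives $d(t)\ge\frac13-\frac{2t}{Z(n-1)}$, and hence the bound on $\Tmix$.
\end{proof}

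\section{Burn-in via exponential height functions}\label{sec:burn}

For $k\in[n-1]$ and $0\le x\le n$, define the height function
\begin{equation}\label{eq:height}
g_k(x)=\frac{x+k}2-\#\{y\le x:\sigma(y)\le k\}.
\end{equation}
Its increment at $x$ is $-\frac12$ if $\sigma(x)\le k$, and $+\frac12$ otherwise. The count in \eqref{eq:height} lies between $\max\{0,x+k-n\}$ and $\min\{x,k\}$. So $|x-k|/2\le g_k(x)\le n/2$, and the lower bound is an equality for $x\in\{0,n\}$. Set
\begin{equation}\label{eq:V}
u_k(x)=r^{g_k(x)}-r^{|x-k|/2},\qquad V=\frac\lambda{vn}\sum_{k=1}^{n-1}\sum_{x=1}^{n-1}u_k(x).
\end{equation}
Exponentiating the height is G\"artner's discrete Hopf--Cole transform \cite{Gar}. Exponential weights of this kind were used to bound mixing times in \cite{GPR,LP16,LL}. For inhomogeneous $\vec p$, the usual identity survives as an inequality.

\begin{proof}[Proof of Lemma~\ref{lem:V}]
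Since $\lambda\le v$, we have $0\le V\le nr^{n/2}$.

(i) Let $\beta=\sqrt r/(1+r)$, so that $1-2\beta=\lambda$. An update at $x$ can change the heights only at $x$. We claim that
\begin{equation}\label{eq:HC}
E_x\big[r^{g_k(x)}\big]\le\beta\big(r^{g_k(x-1)}+r^{g_k(x+1)}\big).
\end{equation}
If the two updated labels are both at most $k$ or both larger than $k$, then $g_k(x)$ does not change. Equality then holds, because $\beta(r^{1/2}+r^{-1/2})=1$. Otherwise $g_k(x-1)=g_k(x+1)=:g$. The new height is $g-\frac12$ with probability at least $r/(1+r)$, and $g+\frac12$ with the remaining probability. So the left side of \eqref{eq:HC} is at most $2\beta r^g$, as claimed.

The function $\phi(x)=r^{|x-k|/2}$ satisfies $\beta(\phi(x-1)+\phi(x+1))=\phi(x)+v\one\{x=k\}$. Combining this with \eqref{eq:HC},
\[
E_x[u_k(x)]-u_k(x)\le\beta\big(u_k(x-1)+u_k(x+1)\big)-u_k(x)+v\one\{x=k\}.
\]
Sum over $x$ and $k$, using $u_k\ge0$ and $u_k(0)=u_k(n)=0$. This gives
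\[
PV\le\Big(1-\frac\lambda{n-1}\Big)V+\frac\lambda n\le\Big(1-\frac\lambda n\Big)V+\frac\lambda n .
\]
Iterating proves the first claim, and integrating against $\mu$ proves the second.

(ii) Suppose that $j$ precedes $i$ and $j-i\ge R+1$. Let $x$ be the position of $j$. For each $k\in[i,j-1]$, the count in \eqref{eq:height} is at most $x-1$ and at most $k-1$. Hence $g_k(x)\ge|x-k|/2+1$. One of $k=i$ and $k=j-1$ has $|x-k|\ge R/2$, and for that value $u_k(x)\ge\eps r^{R/4}$. Finally, $\lambda/v\ge\eps/6$.
\end{proof}

\section{From the spectral gap to sharp mixing bounds}\label{sec:boost}

\subsection{A log-Sobolev inequality for banded chains}

In one dimension, a uniform spectral gap can be converted to a log-Sobolev inequality by repeated halving, at the price of a logarithm. This idea goes back to Holley and Stroock \cite{HS}. We use Rothaus's inequality (\cite{Rot}; see also \cite[Lemma 5.1.4]{BGL}), which holds for any probability measure:
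\begin{equation}\label{eq:rothaus}
\Ent(f^2)\le\Ent\big((f-\mu[f])^2\big)+2\Var f .
\end{equation}

\begin{lemma}\label{lem:LSI}
Let $R\ge1$ be an integer and $0<\eta\le1/2$. Suppose that $\vec p$ is $\eps$-biased, that $\theta_{ij}=0$ whenever $j-i>R$, and that every nonzero $\theta_{ij}$ is at least $\eta$. Then $\Ent(f^2)\le K_*\D(f)$ for all $f$, where
\[
K_*=\lceil\log_2n\rceil\,K\,(\Delta+2),\qquad\Delta=2\log Z+2R^2\log(1/\eta).
\]
Moreover, for every $\sigma$ in the support of $\mu$,
\begin{equation}\label{eq:bandedmix}
\|P^t(\sigma,\cdot)-\mu\|_\tv\le n\sqrt{\log(1/\eta)}\;e^{-t/(2K_*n)} .
\end{equation}
\end{lemma}

\begin{proof}
The hypotheses are preserved when we restrict to a subset of the labels and relabel increasingly. For $m\le n$, let $c(m)$ be the least constant for which $\Ent(f^2)\le c(m)\D(f)$ holds for all such chains on at most $m$ labels. Thus $c(1)=0$.

Consider a chain on $m\ge2$ labels. Let $k=\lfloor m/2\rfloor$, and let $\mathsf S$ be the set of labels in the first $k$ positions. We first show that
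\begin{equation}\label{eq:minS}
\mu(\mathsf S=S)\ge e^{-\Delta}\qquad\text{whenever }\mu(\mathsf S=S)>0 .
\end{equation}
For $S=[k]$ this follows from \eqref{eq:W}. Otherwise, $i:=\min([m]\setminus S)$ is smaller than $j:=\max S$. This pair is inverted whenever $\mathsf S=S$, so $j-i\le R$.

Let $\gamma$ be the word that lists $S\cap[i,j]$ in increasing order, followed by $[i,j]\setminus S$ in increasing order. It has at most $R^2$ inversions. Each is forced by the event $\mathsf S=S$, and so has nonzero weight. Hence $w(\gamma)\ge\eta^{R^2}$. For any orderings $\alpha$ of $[i-1]$ and $\beta$ of $[j+1,m]$, the word $\alpha\gamma\beta$ has $\mathsf S=S$. Applying \eqref{eq:W} twice,
\[
\mu(\mathsf S=S)\ge\frac{W_{[i-1]}\,\eta^{R^2}\,W_{[j+1,m]}}{Z^2\,W_{[i-1]}W_{[i,j]}W_{[j+1,m]}}
\ge\frac{\eta^{R^2}}{Z^2(R+1)!} .
\]
Since $(R+1)!\le2^{R^2}\le\eta^{-R^2}$, this proves \eqref{eq:minS}.

Given $\mathsf S$, the two halves of the permutation are independent, and each satisfies the hypotheses of the lemma. By \eqref{eq:minS}, we also have $\mu[f^2\mid\mathsf S]\le e^\Delta\mu[f^2]$. The chain rule for entropy and tensorization over the two halves now give
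\[
\Ent(f^2)=\mu\big[\Ent(f^2\mid\mathsf S)\big]+\Ent\big(\mu[f^2\mid\mathsf S]\big)
\le c(\lceil m/2\rceil)\,\D(f)+\Delta\,\mu[f^2].
\]
Apply this to $f-\mu[f]$, and use \eqref{eq:rothaus} and Proposition~\ref{prop:gap}. We obtain
$c(m)\le c(\lceil m/2\rceil)+K(\Delta+2)$, and so $c(n)\le K_*$.

To deduce \eqref{eq:bandedmix}, recall that $\Ent f\ge\Var\sqrt f$ for $f\ge0$, under any probability measure. (Normalize $f$ to have mean one and use $f\log f\ge2f-2\sqrt f$.) By convexity and the chain rule, any density $f$ satisfies
\begin{align*}
\Ent(Pf)&\le\frac1{n-1}\sum_x\Ent(E_xf)=\Ent f-\frac1{n-1}\sum_x\mu[\Ent_xf]\\
&\le\Ent f-\frac{\D(\sqrt f)}{n-1}\le\Big(1-\frac1{K_*n}\Big)\Ent f .
\end{align*}
Every $\sigma$ in the support has $\mu(\sigma)\ge\eta^{\binom n2}/n!\ge\eta^{n^2}$. The initial relative entropy is therefore at most $n^2\log(1/\eta)$, and Pinsker's inequality completes the proof.
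\end{proof}

\subsection{Fast mixing after the burn-in}

We now pass to general $\vec p$. Very small weights are truncated, as in \cite{GLV}.

\begin{proof}[Proof of Proposition~\ref{prop:local}]
The bound on $P^sV$ follows from Lemma~\ref{lem:V}(i) for large $b$, since $\lambda\ge\eps^2/18$.

For the total variation bound, set $\delta_n=1/(70n)$ and $\eta=\delta_n/s$. Let $R$ be the least integer with
$r^{R/4}\ge6n(s+1)/(\eps^2\delta_n)$.
Define a second chain $\tilde P$, with stationary distribution $\tilde\mu$, by
\[
\tilde\theta_{ij}=\max\{\theta_{ij},\eta\}\,\one\{j-i\le R\}.
\]
Since $\eta\le1/2\le\theta$, Lemma~\ref{lem:LSI} applies to $\tilde P$. The support of $\tilde\mu$ is the set of $R$-banded permutations.

Write $\ell=\log2n$. With implied constants that are absolute and independent of $b\ge1$,
\[
\log(1/\eta)=O(b\ell/\eps),\qquad R=O(b\ell/\eps^2),\qquad K_*\le b^3e^{O(1/\eps)}\ell^4 ,
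\]
where the last bound uses Lemma~\ref{lem:Z}. So the right side of \eqref{eq:bandedmix} is at most $\delta_n$ as soon as $t\ge b^4e^{O(1/\eps)}n\ell^5$. If $b$ is a large enough absolute constant, this holds at $t=s$.

Run both chains from an $R$-banded $\sigma$, with the same edges and optimally coupled updates. While they agree, an update of a pair $i<j$ with $j-i\le R$ separates them with probability at most $\eta$. An update of any other pair separates them only if the original chain stops being $R$-banded. By Lemma~\ref{lem:V}, Markov's inequality and a union bound, this happens by time $s$ with probability at most
\[
(s+1)\,(1+V(\sigma))\,\frac{6n}{\eps^2r^{R/4}}\le(1+V(\sigma))\,\delta_n .
\]
Adding the three errors, we obtain
\[
\|P^s(\sigma,\cdot)-\tilde\mu\|_\tv\le(3+V(\sigma))\,\delta_n .
\]
This also holds when $\sigma$ is not $R$-banded, because then $V(\sigma)\delta_n\ge1$. Averaging over $\sigma\sim\mu$ gives $\|\mu-\tilde\mu\|_\tv\le4\delta_n$. Hence $\|P^s(\sigma,\cdot)-\mu\|_\tv\le(7+V(\sigma))\delta_n$, which suffices.
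\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) We use a weighted metric, as in the proof of Harris's theorem by Hairer and Mattingly \cite{HM}. Let
\[
\varrho(\sigma,\tau)=\one\{\sigma\ne\tau\}\big(8+V(\sigma)+V(\tau)\big).
\]
For $\sigma\ne\tau$, let $(\sigma',\tau')$ be an optimal coupling of $P^s(\sigma,\cdot)$ and $P^s(\tau,\cdot)$, and write $U=V(\sigma)+V(\tau)$. Proposition~\ref{prop:local} and $n\ge2$ give
\[
\E\varrho(\sigma',\tau')\le8\cdot\frac{2+U}{20}+\frac U{10}+2\le\frac12\varrho(\sigma,\tau).
\]
Let $t_0=\lceil(n/\lambda)\log(nr^{n/2})\rceil$. By Lemma~\ref{lem:V}, $P^{t_0}V\le2$ everywhere. So at time $t_0$, the expected $\varrho$-distance from the chain to a stationary copy is at most $11$. Since $\varrho\ge8$ off the diagonal,
\[
d(t_0+js)\le2^{1-j}\qquad(j\ge0).
\]
The coefficient of $n^2$ in $t_0$ is
\[
\frac{\log r}{2\lambda}\le\frac1{v^2}\log\frac{1+v}{1-v}\le\frac2v+\frac{2v}{3(1-v^2)}\le\frac4\eps+\frac94 .
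\]
Taking $j=\lceil\log_2(2/\delta)\rceil$, we find an absolute constant $C_1$ such that
\[
\Tmix(\delta)\le\Big(\frac4\eps+\frac94\Big)n^2+e^{C_1/\eps}n(\log n)^5\log\frac2\delta .
\]
This proves the second bound in (a). For the first, take $\delta=1/4$. Since $(\log n)^5=O(\sqrt n)$, the arithmetic--geometric mean inequality bounds the last term by $\frac34n^2+e^{C/\eps}n$.

(b) The upper bound follows from Proposition~\ref{prop:gap} and Lemma~\ref{lem:Z}. For the lower bound, assume by continuity that all $\theta_{ij}>0$. Only the first edge affects $f=\one\{\sigma(1)=1\}$, so $\D(f)=\mu[\Var_1f]\le\Var f$. Thus $\Trel\ge n-1$.

(c) Combine Lemmas~\ref{lem:lower} and~\ref{lem:Z}.

The final assertion follows from (a) and (c), where (c) is applied with $\eps=\max\{\eps_n,1/n\}$.
\end{proof}

\subsection{The fastest and slowest chains}

Write $\sigma\le\tau$ if every height $g_k(x)$ of $\sigma$ is at most the corresponding height of $\tau$. The reversed word $\omega=n\cdots21$ is the largest element of this order. By \eqref{eq:V}, the function $\Phi=\min\{1,(1+V)/(10n)\}$ is increasing. The next lemma combines Proposition~\ref{prop:local} with the monotone coupling used in \cite{GLV}.

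\begin{lemma}\label{lem:compare}
Let $0<\eps\le1$, and let $\vec p$ and $\vec p\,'$ be $\eps$-biased with $\min_{i<j}p_{ij}\ge\max_{i<j}p'_{ij}$. Then, with primes referring to $\vec p\,'$,
\[
d(t+s)\le(P')^t\Phi(\omega)\le d'(t)+1/n\qquad\text{for all }t\ge0 .
\]
\end{lemma}

\begin{proof}
Putting the pair at edge $x$ in increasing order sets $g_k(x)$ to $\max\{g_k(x-1),g_k(x+1)\}-\frac12$. Putting it in decreasing order sets $g_k(x)$ to $\min\{g_k(x-1),g_k(x+1)\}+\frac12$. Both maps are monotone, and the first lies below the second.

Couple the chains so that they update the same edge, and so that the unprimed chain chooses increasing order whenever the primed one does. This preserves $\sigma_t\le\sigma'_t$, so $P^t\Phi(\sigma)\le(P')^t\Phi(\omega)$ for every $\sigma$. Proposition~\ref{prop:local} gives $d(t+s)\le\max_\sigma P^t\Phi(\sigma)$, which proves the first inequality. The second holds because $0\le\Phi\le1$ and $\mu'[\Phi]\le1/n$.
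\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\bar d_q(t)$ be the worst-case total variation distance for the homogeneous chain with parameter $q\in(\frac12,1]$, run in continuous time with each edge updated at rate one. After reversing the labels and rescaling time, \cite[Theorem 1.1]{Zha} states that for each $y\in\mathbb R$,
\begin{equation}\label{eq:zhang}
\lim_{n\to\infty}\bar d_q\Big(\frac{2n+2^{1/3}y\,n^{1/3}}{2q-1}\Big)=1-F_{\mathrm{GOE}}(y).
\end{equation}
Let $N_q$ be the Poisson number of updates by the time appearing in \eqref{eq:zhang}. With probability $1-o(1)$, it is within $n^{7/6}$ of $m_q=(2n^2+2^{1/3}yn^{4/3})/(2q-1)$. Fix $\eps\in(0,1]$ with $1+\eps\le q/(1-q)$. Then $s=o(n^{4/3})$.

For the upper bound, apply the first inequality of Lemma~\ref{lem:compare} with $p'_{ij}=q$, and average over $t=N_q$. Using $\mu'[\Phi]\le1/n$ and \eqref{eq:zhang}, we get $\E\,d(N_q+s)\le1-F_{\mathrm{GOE}}(y)+o(1)$. Since $d$ is nonincreasing,
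\[
d\big(\lceil m_q+n^{7/6}\rceil+s\big)\le1-F_{\mathrm{GOE}}(y)+o(1).
\]

For the lower bound, let $d_{q'}$ be the discrete-time distance for the homogeneous chain with parameter $q'$. By convexity and \eqref{eq:zhang}, $\E\,d_{q'}(N_{q'})\ge1-F_{\mathrm{GOE}}(y)-o(1)$. Lemma~\ref{lem:compare}, with this chain in the unprimed role, gives $d_{q'}(t+s)\le d(t)+1/n$. Therefore
\[
d\big(\lfloor m_{q'}-n^{7/6}\rfloor-s\big)\ge1-F_{\mathrm{GOE}}(y)-o(1).
\]
All errors are uniform in $\vec p$, and $F_{\mathrm{GOE}}$ is continuous and strictly increasing. Let $y$ tend to $F_{\mathrm{GOE}}^{-1}(1-\delta)$, from above in the first bound and from below in the second.
\end{proof}

\section{A sequence without cutoff}\label{sec:nocutoff}

In our example, particles $1$ and $2$ travel left through a sorted background. Particle $2$ is the faster one on the first half of the journey, and the slower one on the second half. It can be held up behind particle $1$, which it overtakes only at rate of order $1/n$. The delay is therefore random on the scale of the whole journey. As in Aldous's example (see \cite[Chapter 18]{LP}), the chain has a fast route and a slow route to equilibrium.

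\subsection{The construction}

Fix a small constant $v\in(0,1/6]$ and then a large constant $A\ge1$; both are chosen below. Let $N=n-2$ and $L=\lfloor N/2\rfloor$. We call $3,\dots,n$ the \emph{background} labels. Set $p_{ij}=1$ for $3\le i<j$, set $p_{12}=1-A/n$, and set $p_{i,x+2}=a_i(x)$ for $i\in\{1,2\}$ and $x\in[N]$, where
\[
\begin{array}{c|ccc}
 & x\in\{1,L\} & 1<x<L & L<x\le N\\ \hline
a_1(x) & 1 & 1 & (1+v)/2\\
a_2(x) & 1 & (1+v)/2 & (1+3v)/2
\end{array}
\]
For large $n$, this vector is $2v$-biased. The support of $\mu$ consists of the identity and the word $2134\cdots n$. This set is closed for the chain, and within it one update at the first edge produces an exact sample from $\mu$.

We work in continuous time, with each edge updated at rate one. Let $\tau$ be the hitting time of the support of $\mu$.

\begin{lemma}\label{lem:background}
There is an absolute constant $C_0$ such that, from any initial state, the background labels are in increasing order from time $C_0n$ onwards with probability $1-o(1)$.
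\end{lemma}

\begin{proof}
We use the standard last-passage argument. No inversion between background labels is ever created. Fix a threshold that divides these labels into low and high ones. At each time, number the low labels from left to right and the high labels from right to left.

Let $T(i,j)$ be the first time at which the $i$th low label precedes the $j$th high label. This relation persists once it holds. Put $T(0,j)=T(i,0)=0$ and $T^-(i,j)=\max\{T(i-1,j),T(i,j-1)\}$, so that $T^-(i,j)\le T(i,j)$.

During $[T^-(i,j),T(i,j))$, only the labels $1$ and $2$ can lie between the $j$th high label and the $i$th low label. The two are thus joined by at most three edges. Suppose that in the next unit of time these edges are updated once each, from left to right, that each update chooses increasing order, and that the two neighboring edges are not updated. Then the high label passes the low one. This event has probability at least an absolute constant $c_0>0$. Hence, given the history up to $T^-(i,j)$, the delay $T(i,j)-T^-(i,j)$ is dominated by a geometric variable of parameter $c_0$.

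The largest $T(i,j)$ is the sum of the delays along some up-right lattice path from $(1,1)$. There are at most $2^n$ such paths, each with at most $n$ points. Along a fixed path the delays occur in successive time intervals, so their sum is dominated by a sum of $n$ independent geometric variables. For large $C_0$, this sum exceeds $C_0n$ with probability at most $4^{-n}$. A union bound over paths and thresholds finishes the proof.
\end{proof}

We now fix $v$ so that $C_0\le1/(1000v)$.

Once the background is sorted, let $X_i\in[0,N]$ be the number of background labels preceding $i\in\{1,2\}$. The state is described by $X_1$, $X_2$ and the order, $12$ or $21$, of the two particles. The coordinate $X_i$ jumps
\[
x\to x-1\ \text{ at rate }a_i(x)\quad(x\ge1),\qquad
x\to x+1\ \text{ at rate }1-a_i(x+1)\quad(x<N).
\]
The exception is that when $X_1=X_2$, the particle on the right cannot jump down and the particle on the left cannot jump up. In that case the order switches from $12$ to $21$ at rate $A/n$, and back at rate $1-A/n$. Neither $\{X_i=0\}$ nor $\{X_i<L\}$ can be left, and $\tau$ is the first time at which $X_1=X_2=0$.

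Let $\Lg$ be the generator of this process, and let $f_t$ denote the value of a function $f$ at time $t$. Then $M^f_t=f_t-f_0-\int_0^t(\Lg f)_u\,du$ is a martingale. We use this in two ways.
\begin{enumerate}
\item[(M1)] If $0\le f\le1$ and $T$ is a stopping time of finite mean, then $\E\int_0^T(-\Lg f)_t\,dt\le1$.
\item[(M2)] If the jumps of $f$ are bounded independently of $n$, then $\sup_{t\le n/v}|M^f_t|\le n^{2/3}$ with probability $1-o(1)$. This follows from Doob's $L^2$ inequality, since the total jump rate is at most $5$.
\end{enumerate}

\subsection{The fast route}

Let $B_i$ be the total time during which $X_1=X_2\ge1$ and particle $i$ is on the right.

\begin{lemma}\label{lem:blocked}
There is a constant $C_v$, depending only on $v$, such that from any state with sorted background, $\E B_2\le C_vn/A+4$ and $\E B_1=O(1)$.
\end{lemma}

\begin{proof}
\emph{Blocking below $L$.} Start when both coordinates are below $L$, and stop when $X_1=0$. Let $f=(3/4)^{\max\{X_2-X_1,0\}}$. If $X_2>X_1$, the difference increases at rate at least $1$ and decreases at rate $(1+v)/2\le3/4$, so $\Lg f\le0$. Otherwise $f$ is at its maximum, so again $\Lg f\le0$. When particle $2$ is blocked, $\Lg f\le-1/4$. By (M1), this part of $B_2$ has mean at most $4$.

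\emph{Blocking at or above $L$.} This can occur only before the first time $T$ at which $\min\{X_1,X_2\}<L$. Let $\rho=1/(1+v)$ and $h=\rho^{2N-X_1-X_2}$. Put $j=1$ if $X_1=X_2$, and $j=2$ otherwise. Before $T$, the sum $X_1+X_2$ decreases at rate at least $j(1+v)/2$ and increases at rate at most $j(1-v)/2$. Hence $\Lg h\le-v^2h/2$. Also, whenever $\min\{X_1,X_2\}=L$, the particle on the left jumps down at rate $1$. It follows that
\begin{equation}\label{eq:occupation}
\E\int_0^Th_t\,dt\le\frac2{v^2},\qquad\E\int_0^T\one\{\min\{X_1,X_2\}=L\}\,dt\le1 .
\end{equation}

Define $\psi=1$ in the order $12$, and $\psi=\rho^{X_1-X_2+1}$ in the order $21$. We bound $\Lg\psi$ before time $T$.
\begin{itemize}
\item In the order $12$, we have $\Lg\psi=-\frac An(1-\rho)\one\{X_1=X_2\}$.
\item In the order $21$ with $X_2>L$ and $X_1<N$, the function $\psi$ is multiplied by $\rho$ at rate $1+v$, and by $1/\rho$ at rate at most $1$. So $\Lg\psi\le(-v+v)\psi=0$.
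\item In the order $21$ with $X_2=L$ or $X_1=N$, it is multiplied by $1/\rho$ at rate at most $2$. So $\Lg\psi\le2v\psi\le\psi$. Here $\psi\le1$, and $\psi\le h$ if $X_1=N$.
\end{itemize}
By (M1) and \eqref{eq:occupation}, this part of $B_2$ has mean at most $C_vn/A$, where $C_v=(2+2v^{-2})/(1-\rho)$.

Finally, before $\tau$, the number of switches from $21$ to $12$ exceeds the number of opposite switches by at most one. Taking expectations gives $(1-A/n)\E B_1\le1+(A/n)\E B_2=O(1)$.
\end{proof}

We now fix $A=10^4C_v$.

\begin{lemma}\label{lem:fast}
From every initial state, $\Prob(\tau\le0.67\,n/v)\ge0.9-o(1)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:background}, it suffices to prove this with $0.668$ in place of $0.67$, starting from a sorted background. Define $F_i(x)=\sum_{y=1}^x\varphi_i(y)$, where
\[
\varphi_1(y)=\begin{cases}1/(3v),&y<L,\\ 1/v,&y\ge L,\end{cases}
\qquad
\varphi_2(y)=\begin{cases}1/v,&y\le L,\\ 1/(3v),&y>L.\end{cases}
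\]
Then $F_i(N)=2n/(3v)+O(1)$ for both $i$. For $1\le x\le N$,
\[
a_i(x)\varphi_i(x)-(1-a_i(x+1))\varphi_i(x+1)\ge1,
\]
with the second term omitted at $x=N$. Indeed, if $a_i(x)<1$, the left side is at least $(2a_i(x)-1)\varphi_i(x)=1$. If $a_i(x)=1$, it either equals $\frac1{3v}$ or is at least $\frac1v-\frac{1-v}{2v}$.

Thus $F_i(X_i)$ has drift at most $-1$ when $X_i\ge1$ and no jump is suppressed. Suppressing an upward jump can only lower the drift. Suppressing a downward jump raises it by at most $1/v$. On the event in (M2), if $t\le n/v$ and $X_i(t)\ge1$, then
\[
0\le F_i(X_i(t))\le\frac{2n}{3v}-t+\frac{B_i}v+o(n).
\]
By Lemma~\ref{lem:blocked} and Markov's inequality, $\max\{B_1,B_2\}\le n/1000$ with probability at least $0.9-o(1)$. In that case the right side is negative at $t=0.668\,n/v$, so both coordinates have reached $0$.
\end{proof}

\subsection{The slow route}

\begin{lemma}\label{lem:slow}
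From the initial state $34\cdots n\,1\,2$, we have $\Prob(\tau\ge0.74\,n/v)\ge e^{-A/v}-o(1)$.
\end{lemma}

\begin{proof}
Generate the switches from $12$ to $21$ by an independent Poisson clock of rate $A/n$. With probability $e^{-A/v}$ it does not ring during $[0,n/v]$. Condition on this. Up to time $n/v$, the process then evolves with switching removed, and $X_1\le X_2$.

For this process, assume the event in (M2) for the three functions $X_2-X_1$, $X_1+X_2$ and $X_2$. We may also assume $\tau\le n/v$. Let $T$ be the first time at which $X_1=L$.

Before $T$, the difference $X_2-X_1$ has drift at most $-2v$ whenever it is positive. By considering its most recent visit to $0$, we see that $X_2-X_1\le1+2n^{2/3}$ throughout $[0,T]$. Consequently $X_1+X_2=2N-o(n)$ at the last time before $T$ at which $X_2=N$, while $X_1+X_2=2L+o(n)$ at time $T$. In between, the drift of the sum is $-4v$ if $X_1<X_2$, and $-2v$ if $X_1=X_2$. Hence
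\[
T\ge\frac{2(N-L)-o(n)}{4v}=\frac n{4v}-o(n).
\]

At time $T$ we still have $X_2\ge L$. Consider the first visit of $X_2$ to $1$, and its last visit to $L-1$ before that. Between these times $X_2\in[2,L-2]$ and its upward jumps are never suppressed, so its drift is at least $-v$. This passage therefore takes time at least $n/(2v)-o(n)$. Altogether, $\tau\ge3n/(4v)-o(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nocutoff}]
For fixed $c>0$, the number of updates by time $cn$ is $(c+o(1))n^2$ with probability $1-o(1)$. A further $n^{3/2}$ steps include an update at the first edge with probability $1-o(1)$. So Lemma~\ref{lem:fast} gives
\[
\Tmix(1/4)\le(0.67+o(1))\,n^2/v .
\]
The distance to stationarity is at least the probability of being outside the support of $\mu$. With $\delta_0=e^{-A/v}/2$, Lemma~\ref{lem:slow} gives
\[
\Tmix(\delta_0)\ge(0.74-o(1))\,n^2/v .
\]
Since $0.74/0.67>11/10$, the theorem holds with $\eps=2v$.
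\end{proof}

\begin{remark}
The example can be made irreducible by replacing each $p_{ij}=1$ with $1-n^{-10}$. The two chains can be coupled to agree for $n^3$ steps with probability $1-o(1)$. By Theorem~\ref{thm:main}, the original chain is within $o(1)$ of $\mu$ by then. So the two stationary distributions differ by $o(1)$, and the same bounds hold.
\end{remark}

\end{document}
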